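\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\z{\zeta}
\newcommand\s{\sigma}
\newcommand\vG{\varGamma}
\newcommand\vL{\varLambda}
\newcommand\vf{\varphi}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BQ{\mathbf Q}
\newcommand\BF{\mathbf F}
\newcommand\BC{\mathbf C}
\newcommand\BZ{\mathbf Z}
\newcommand\CB{\mathcal B}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\FS{\mathfrak S}
\newcommand\iv{^{-1}}
\newcommand\IC{\operatorname{IC}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\gind{\vG\text{-}\Ind}
\newcommand\para[1]{\par\medskip\textbf{#1.}\ }
\newenvironment{stmt}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Springer representations at roots of unity]
{A necessary and sufficient condition for the induction theorem
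for Springer representations at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group, $L$ a Levi subgroup and $u\in L$
a unipotent element. For two families of such data, Shoji expressed the
cohomology of the Springer fibre $\CB_u$, graded modulo $e$, as a twisted
induction of the cohomology of $\CB_u^L$. We determine exactly when this
formula holds, for all $G,L,u,e$ and all twisting elements in
$N_G(L)\cap Z_G(u)$. In particular, for given $u$ and $e\ge2$, it holds
for some proper Levi subgroup if and only if $e$ divides a degree of the
Weyl group of $Z_G^0(u)$, and there is then a smallest such Levi subgroup
up to conjugacy. The corresponding criterion for Green functions is
proved in every characteristic, and also for twisted groups. As an
application, we factorize the Green polynomials of types $B$ and $C$ at
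roots of unity.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $G$ be a connected reductive group with Weyl group $W$, and let
$\CB_u$ be the Springer fibre of a unipotent element $u$. If $u$ lies in
a Levi subgroup $L$, Lusztig's induction theorem [L4] identifies the
$W$-module $H^*(\CB_u)$ with the module induced from $H^*(\CB_u^L)$; see
[T] for a topological proof. This identification ignores the grading.
Shoji's variant [Sh, Theorem 1.7] retains the grading modulo an integer
$e$, at the cost of twisting the induction by an element
$a\in N_W(W_L)$. It is stated for a complex group which is simple modulo
its center, in two situations. In the first, $L$ is simple modulo its
center and $a$ is a suitable regular element of a parabolic subgroup
orthogonal to $W_L$. In the second, $a$ permutes factors of type $A$ of
$L$ cyclically. More is known in two special cases. For $u=1$ there is
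the theorem of Bonnaf\'e, Lehrer and Michel [BLM] on coinvariant
algebras. For $GL_n$ there are the formulas of Lascoux, Leclerc and
Thibon [LLT], and their module versions due to Morita and Nakajima
[MN], [M]. These results give sufficient conditions for an induction
formula.

In this paper we find a condition which is both necessary and sufficient,
with no restriction on $G$, $L$, $u$ or $e$. Let $\z$ be a primitive
$e$-th root of unity, and let the twist be given by
$g\in N_G(L)\cap Z_G(u)$. Over $\BC$ the condition is that some element
of $Z_L^0(u)g$ multiplies by $\z$ a semisimple element
$v\in\operatorname{Lie}Z_L(u)$ with $Z_G(v)\subset L$
(Theorems 1.4 and 1.6). The element $v$ need not be central in $L$, so
this is weaker than the $L$-regularity of [Sh]. We deduce that the
integers $e\ge 2$ for which a given $u$ admits Shoji's formula with
$L\ne G$ are exactly the divisors $\ge 2$ of the degrees of the Weyl
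group of $Z_G^0(u)$ (Theorem 1.8). We also find that the second case of
[Sh, Theorem 1.7] needs an additional hypothesis (Remarks 1.9).

The sufficiency is proved by the congruence method of [L4] and [Sh],
applied to the $e$-split Levi subgroups of Brou\'e and Malle [BrM]. The
main new point is the necessity. Using the orthogonality relations, we
construct linear forms on class functions which commute with induction
and which detect the dimension of a Springer fibre in a Levi subgroup,
even after $q$ has been specialized to $\z$.

\section{The statement of the main results}
\para{1.1}
Let $k$ be $\BC$ or $\bar\BF_p$, and $G$ a connected reductive group over
$k$. A Levi subgroup means a Levi subgroup of a parabolic subgroup. An
automorphism of $G$ means an automorphism of algebraic groups some
positive power of which is inner. We identify $\Ql$ with $\BC$, and fix
a root of unity $\z\in\BC$ of order $e\ge1$.

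For a torus $S$, let $Y(S)$ be its cocharacter group and put
$V_S=Y(S)\otimes\BC$. The $\z$-eigenspace of $b\in GL(V_S)$ is written
$V_S(b,\z)$. Choose a maximal torus $T$ and a Borel subgroup $B\supset T$
of $G$. Put $V=V_T$, and let $\Phi$ be the root system and
$W\subset GL(V)$ the Weyl group.

Let $\s$ be an automorphism of $G$. The maps on $V$ induced by the
automorphisms in $\ad(G)\s$ which stabilize $T$ form a coset of $W$,
denoted by $W\s$. Its elements have finite order, and exactly one of
them, say $\phi$, preserves the positive roots. A class function on $W\s$
is a function invariant under conjugation by $W$. The spaces of class
functions for different choices of $T$ are canonically identified, and we
change $T$ freely. If $L$ is a $\s$-stable Levi subgroup, we take
$T\subset L$. Then $W_L\s\subset W\s$, and for a class function $\vf$ on
$W_L\s$ we put
\[
(\Ind_L^G\vf)(c)=|W_L|\iv\sum_{y\in W,\ y\iv cy\in W_L\s}\vf(y\iv cy)
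\qquad(c\in W\s).
\]
This operation is transitive. It is adjoint to restriction for the
bilinear form
$\langle\vf,\vf'\rangle=|W|\iv\sum_{c\in W\s}\vf(c)\vf'(c)$ and its
analogue for $L$.

\para{1.2}
Let $u\in G$ be a unipotent element fixed by $\s$, and $\CB_u$ the
variety of Borel subgroups containing $u$. Both $W$ and $\s$ act on
$H^i(\CB_u)$, and $\s w\s\iv$ acts as $\phi w\phi\iv$
(cf.\ [Sh, Lemma 2.2]). The Springer action is normalized to be trivial
on $H^0$. If $k=\BC$ or $p$ is good, the odd cohomology vanishes, and we
define the Green polynomial by
\begin{equation*}\tag{1.2.1}
Q^G_{u,\s}(w\phi;x)=\sum_{n\ge0}\Tr(w\s,H^{2n}(\CB_u))\,x^n .
\end{equation*}

Now let $k=\bar\BF_p$ with $p$ arbitrary, and let $F_0$ be the Frobenius
map of a split $\BF_q$-structure on $G$. We always replace $F_0$ by a
sufficiently divisible power. In particular $q$ is large, the finitely
many subgroups, elements, automorphisms and components of Springer fibres
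under consideration are defined over $\BF_q$, and the tori among them are
split. Then $F=\s\iv F_0$ is a Frobenius map fixing $u$. For $c\in W\s$,
let $T_c$ be an $F$-stable maximal torus on whose cocharacter group $F$
acts as $qc\iv$, after conjugation to $T$. Let $Q^G_{T_c}$ be its Green
function. There is a unique polynomial $Q^G_{u,\s}(c;x)\in\BQ[x]$ such
that
\begin{equation*}\tag{1.2.2}
Q^G_{T_c}(u)=Q^G_{u,\s}(c;q)
\end{equation*}
for all such $F_0$, and it agrees with (1.2.1) if $p$ is good; see 2.2.
For bad $p$ we take (1.2.2) as the definition. We write $Q^G_{u,\s}(\z)$
for the class function $c\mapsto Q^G_{u,\s}(c;\z)$.

\para{1.3}
For a torus $S\subset G$ and a subset $\vL\subset V_S$, let $S_\vL$ be
the smallest subtorus of $S$ with $\vL\subset V_{S_\vL}$, and put
$Z_G(\vL)=Z_G(S_\vL)$. This is a Levi subgroup. If $S\subset T$, its
roots are those which vanish on $\vL$.

Consider a triple $(L,u,\s)$, where $L$ is a Levi subgroup, $u\in L$ is
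unipotent, and $\s$ is an automorphism of $G$ with $\s(L)=L$, $\s(u)=u$.
We call the triple \emph{$\z$-regular} if there exist
$\s'\in\ad(Z_L^0(u))\s$, a $\s'$-stable torus $S\subset Z_L^0(u)$ and
$v\in V_S$ such that
\begin{equation*}\tag{1.3.1}
\s'v=\z v,\qquad Z_G(v)\subset L .
\end{equation*}

This can be tested in a finite reflection group. Fix a maximal torus $S$
of $Z_L^0(u)$, and take $S\subset T\subset L$. Let
$W_{L,u}\subset GL(V_S)$ be the Weyl group of $Z_L^0(u)$, which is also
that of its reductive quotient. Let $W_{L,u}\s$ be the coset of maps
induced by the automorphisms in $\ad(Z_L^0(u))\s$ stabilizing $S$. By the
conjugacy of maximal tori, in $Z_L^0(u)$ and in the centralizer of $S_v$
in it, the triple is $\z$-regular if and only if there is
$b\in W_{L,u}\s$ such that no root in $\Phi-\Phi_L$ vanishes on
$V_S(b,\z)$.

\begin{stmt}{Theorem 1.4}
Let $k$ be $\BC$ or $\bar\BF_p$, with $p$ arbitrary. For a triple
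$(L,u,\s)$ as in 1.3, the following conditions are equivalent.
\begin{enumerate}
\item $\Ind_L^G Q^L_{u,\s}(\z)=Q^G_{u,\s}(\z)$.
\item $\Ind_L^G Q^L_{u,\s}(\z)$ is a linear combination of the functions
$Q^G_{u,\tau}(\z)$ with $\tau\in\ad(Z_G(u))\s$.
\item The triple $(L,u,\s)$ is $\z$-regular.
\end{enumerate}
\end{stmt}

\para{1.5}
Assume that $k=\BC$ or $p$ is good. Let $u\in L$, and let $\s=\ad g$ with
$g\in N_G(L)\cap Z_G(u)$. Let $a\in N_W(W_L)$ be the element of $W_L\s$
preserving the positive roots of $L$. Let $\vG$ be an infinite cyclic
group with generator $\gamma$. We define three $\vG\times W$-modules. The
modules $H^*(\CB_u)^{(\z)}$ and $H^*(\CB_u)^{(\z,g)}$ are $H^*(\CB_u)$,
with $\gamma$ acting on $H^{2n}(\CB_u)$ as $\z^n$ and as $\z^ng$,
respectively. Following [Sh, 1.3], the module
$\gind_{W_L}^WH^*(\CB_u^L)^{(\z)}$ is $\Ind_{W_L}^WH^*(\CB_u^L)$ with
\[
\gamma(w\otimes y)=\z^n\,wa\iv\otimes gy\qquad(y\in H^{2n}(\CB_u^L)).
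\]
A positive power of $g$ lies in $Z_L^0(u)$, so $\vG$ acts on all three
through a finite quotient. The formula in [Sh, Theorem 1.7] is the
isomorphism of $\vG\times W$-modules
\begin{equation*}\tag{1.5.1}
\gind_{W_L}^WH^*(\CB_u^L)^{(\z)}\simeq H^*(\CB_u)^{(\z)},
\end{equation*}
where $g$ is the representative $\dot a$ of [Sh, Lemma 2.3].

\begin{stmt}{Theorem 1.6}
Let $L,u,g$ be as in 1.5.
\begin{enumerate}
\item The $\vG\times W$-modules $\gind_{W_L}^WH^*(\CB_u^L)^{(\z)}$ and
$H^*(\CB_u)^{(\z,g)}$ are isomorphic if and only if $(L,u,\ad g)$ is
$\z$-regular.
\item \textup{(1.5.1)} holds if and only if $(L,u,\ad g)$ is $\z$-regular
and $g$ stabilizes every irreducible component of $\CB_u$.
\end{enumerate}
\end{stmt}

\para{1.7}
Next we fix $u$ and $e$, and let $L$ vary. Let $S\subset T$ be a maximal
torus of $Z_G^0(u)$. Let $r(u,e)$ be the number of degrees of the
reflection group $W_{G,u}\subset GL(V_S)$ which are divisible by $e$. By
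[Sp, Theorem 3.4], $r(u,e)$ is the largest dimension of an eigenspace
$V_S(b,\z)$ with $b\in W_{G,u}$, and the eigenspaces of this dimension
are conjugate under $W_{G,u}$. Choose one of them, $\vL_e=V_S(b,\z)$, and
a representative $g_e\in Z_G^0(u)$ of $b$. Put $L_e=Z_G(\vL_e)$. Then
$u\in L_e$ and $g_e$ normalizes $L_e$.

\begin{stmt}{Theorem 1.8}
Let $u\in G$ be any unipotent element. In \textup{(ii)} and
\textup{(iii)}, assume that $k=\BC$ or $p$ is good.
\begin{enumerate}
\item Among the spaces $V(w,\z)$ with $w\in W$ and
$Q^G_{u,1}(w;\z)\ne0$, the minimal ones are exactly the $W$-conjugates of
$\vL_e$.
\item \textup{(1.5.1)} holds for $(L,g)=(L_e,g_e)$. If $r(u,e)>0$, then
$a$ has order $e$, $\langle a\rangle\cap W_{L_e}=\{1\}$, and $g_e^{\,e}$
acts trivially on $H^*(\CB_u^{L_e})$. Thus $\vG$ may be replaced by
$\langle a\rangle$.
\item If \textup{(1.5.1)} holds for a pair $(L,g)$, then $L$ contains a
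$G$-conjugate of $L_e$. For $e\ge2$, there is such a pair with $L\ne G$
if and only if $e$ divides a degree of $W_{G,u}$.
\end{enumerate}
\end{stmt}

\noindent\textbf{Remarks 1.9.}
(i) In case (a) of [Sh, 1.6], the $L$-regularity of $a$ gives (1.3.1)
with $\s'=\s$ and $S=Z_L^0$, and the representative of $a$ lies in
$Z_G^0(u)$. So this case is contained in Theorem 1.6.

(ii) The hypotheses of case (b) of [Sh, 1.6], as stated in the arXiv
version, do not imply $\z$-regularity, and the conclusion can fail. Take
$G=Sp_{14}$, $L=GL_3\times GL_3\times Sp_2$, $a=(14)(25)(36)$, $e=2$ and
$u=1$. No simple root is orthogonal to $\Phi_L$, and every root
orthogonal to the two factors $A_2$ lies in $\Phi_L$. So those hypotheses
hold. The element $(\gamma,-1)$ acts as the identity on the coinvariant
algebra $H^*(\CB_1)^{(-1)}$. But its trace on the induced module is $0$,
since $-1$ is central in $W$ and does not lie in $W_La$.

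(iii) Theorem 1.6 concerns the actions of $a$ on $H^*(\CB_u^L)$ which
come from an element $g$, as the actions constructed in [Sh] do. We do
not classify the solutions of (1.5.1) in which $a$ acts through an
arbitrary abstract extension of this $W_L$-module. Such extensions give
no new pairs $(u,e)$, however, provided that $\z$ is an eigenvalue of $a$
on $V_{Z_L^0}$, as it is in both cases of [Sh]. Indeed, (1.5.1) then
forces $Q^G_{u,1}(w;\z)=0$ whenever $V(w,\z)=0$, so that $r(u,e)>0$ by
Theorem 1.8 (i).

\section{Proof of Theorems 1.4, 1.6 and 1.8}
\para{2.1}
We may assume that $k=\bar\BF_p$. In fact, over $\BC$ each instance of
the theorems involves finitely many objects: some Levi subgroups and
their Springer sheaves, $u$, $\s$, the centralizers of $u$ with maximal
tori, and representatives of their component groups and Weyl groups.
These are defined over a finitely generated subring of $\BC$, and after
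localizing the ring their formation commutes with base change
[BBD, 6.1]. Specialization at a closed point of large residue
characteristic then preserves the cohomology groups with their actions,
the cosets $W_{L,u}\s$, and the restrictions of the roots to the tori.

\para{2.2}
We collect the known facts on Green functions that we need. For functions
on the set of unipotent elements of $G^F$, put
$(f,f')=|G^F|\iv\sum f(u')f'(u')$. We have $|T_c^F|=\det(q-c)$ and
$|N_G(T_c)^F|=|T_c^F||Z_W(c)|$. By [C, 7.6.2],
\begin{equation*}\tag{2.2.1}
(Q^G_{T_c},Q^G_{T_{c'}})=
\begin{cases}|Z_W(c)|/\det(q-c)&\text{if $c,c'$ are $W$-conjugate},\\
0&\text{otherwise}.\end{cases}
\end{equation*}

Let $J$ be the set of $F$-stable pairs $i=(C_i,\CE_i)$ consisting of a
unipotent class and an irreducible equivariant local system on it. Put
$d_i=\dim\CB_{u'}$ for $u'\in C_i$. Let $Y_i$ and $X_i$ be the
characteristic functions of $\CE_i$ and $\IC(\bar C_i,\CE_i)$, extended
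by zero, so that $X_i-Y_i$ is supported on $\bar C_i-C_i$. The $Y_i$ with
$C_i=C$ form a basis of the $G^F$-invariant functions on $C^F$.

By the Springer correspondence, the $\phi$-stable irreducible $W$-modules
$E_i$ are indexed by a subset $I\subset J$, which contains all the pairs
$(C,\Ql)$ in $J$. Let $\chi_i$ be the character on $W\s$ of a rational
extension of $E_i$ to $W\langle\phi\rangle$. The $\chi_i$ form an
orthonormal basis of the class functions. With the normalization of $X_i$
in [L2, 24.2], the main theorem of [L3] and [L2, 24.3, 24.4] give
\begin{align*}
\tag{2.2.2} Q^G_{T_c}&=\sum_{i\in I}\chi_i(c)q^{d_i}X_i,\\
\tag{2.2.3} (Q^G_{T_c},X_i)&=0\qquad(i\in J-I),\\
\tag{2.2.4} X_i&=\sum_{j\in I}p_{ji}(q)Y_j\qquad(i\in I).
\end{align*}
By [L5] these results hold for every $p$; see [G, \S2, \S4] for an
account. The coefficients in (2.2.4) are integers. They are computed by
the Lusztig--Shoji algorithm as rational functions of $q$ which depend
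only on $W\s$ and the Springer correspondence. Having infinitely many
integral values at integers, these functions $p_{ji}$ are polynomials. We
have $p_{ji}=0$ unless $C_j\subset\bar C_i$, and $p_{ji}=\delta_{ji}$ if
$C_j=C_i$.

Let $C$ be the class of $u$, $d=\dim\CB_u$, and
$I_C=\{j\in I\mid C_j=C\}$. Since $F_0$ acts on $H^{2d}(\CB_u)$ as $q^d$,
for $j\in I_C$ the value $Y_j(u)$ is the number $y_j(u,\s)$, independent
of $q$, defined by
\begin{equation*}\tag{2.2.5}
\Tr(w\s,H^{2d}(\CB_u))=\sum_{j\in I_C}y_j(u,\s)\chi_j(w\phi).
\end{equation*}
Hence (1.2.2) holds with
\begin{equation*}\tag{2.2.6}
Q^G_{u,\s}(x)=\sum_{j\in I_C}y_j(u,\s)Q_j(x),\qquad
Q_j(x)=\sum_{i\in I}x^{d_i}p_{ji}(x)\chi_i .
\end{equation*}
In particular $Q^G_{u,\s}$ depends only on the coset $\ad(Z_G^0(u))\s$.
The value at $u$ of the right side of (2.2.2) is the alternating trace of
$w\s F_0^*$ on $H^*(\CB_u)$, where $c=w\phi$. If $p$ is good, $F_0^*$
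acts on $H^{2n}(\CB_u)$ as $q^n$ (see [Sh, 2.7]), and we recover (1.2.1).

\para{2.3}
For a $\s$-stable unipotent class $C$, let $\CF^G_C$ be the span of the
$Q_j(\z)$ with $j\in I_C$. The matrix expressing the $Q_j(\z)$ by the
$\chi_i$ is triangular, with diagonal entries $\z^{d_j}$. Hence the
$Q_j(\z)$ form a basis, and the space of class functions on $W\s$ is
$\bigoplus_C\CF^G_C$. For the same reason,
\begin{equation*}\tag{2.3.1}
\bigoplus_{C:\,u\in\bar C}\CF^G_C
=\operatorname{span}\{\chi_i\mid u\in\bar C_i\}.
\end{equation*}

Let $u'\in C$. The $\tau\in\ad(G)\s$ fixing $u'$ form a coset of
$\ad(Z_G(u'))$. The functions $\tau\mapsto y_j(u',\tau)$, $j\in I_C$, on
this coset are twisted characters of distinct irreducible representations
of $Z_G(u')/Z_G^0(u')$. So they are linearly independent, and (2.2.6)
gives
\begin{equation*}\tag{2.3.2}
\CF^G_C=\operatorname{span}
\{Q^G_{u',\tau}(\z)\mid\tau\in\ad(G)\s,\ \tau(u')=u'\}.
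\end{equation*}

We first prove the induction formula when the eigenvector is central.
The argument is that of [L4] and [Sh, \S2], with a different choice of
the primes and of the semisimple element.

\begin{stmt}{Proposition 2.4}
Let $(L,u,\s)$ be a triple as in 1.3. Suppose that $L=Z_G(v)$ for some
$v\in V_{Z_L^0}$ with $\s v=\z v$. Then
$\Ind_L^GQ^L_{u,\s}(\z)=Q^G_{u,\s}(\z)$.
\end{stmt}

\begin{proof}
The eigenspace is defined over $\BQ(\z)$, so we may take
$v\in Y(Z_L^0)\otimes\BZ[\z]$. Fix a Frobenius map as in 1.2, relative to
$\BF_{q_0}$. By Zsigmondy's theorem, for every $m>6$ there is a prime
$\ell$ modulo which $q_0$ has order $me$. Note that $\ell>me$. Let $F_0$
be the $m$-th power of the fixed map, $q=q_0^m$ and $F=\s\iv F_0$. Since
$q$ has order $e$ modulo $\ell$, there is a ring homomorphism
$\pi:\BZ[\z]\to\BF_\ell$ with $\pi(\z)=q$.

Let $\bar v\in Y(Z_L^0)\otimes\BF_\ell$ be the image of $v$. Choose
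$\eta\in k^*$ of order $\ell$, and put $t=\bar v(\eta)\in Z_L^0$. Then
$t^\ell=1$. Since $F$ acts on $Y(Z_L^0)$ as $q\s\iv$, we have $F(t)=t$.
For $\alpha\in\Phi-\Phi_L$ we have
$\alpha(t)=\eta^{\pi(\alpha(v))}$, which is not $1$ unless $\ell$ divides
the norm of $\alpha(v)\ne0$. Thus $Z_G^0(t)=L$ for large $m$.

Fix $c\in W\s$, and let $R=R_{T_c}^G(1)$ be the Deligne--Lusztig
character. A maximal torus contains $t$ if and only if it lies in $L$.
So the character formula [C, 7.2.8] reads
\[
R(tu)=|L^F|\iv\sum_{h\in G^F,\ hT_ch\iv\subset L}Q^L_{hT_ch\iv}(u).
\]
The $L^F$-classes of tori occurring here correspond to the $W_L$-classes
of those $c'\in W_L\s$ which are $W$-conjugate to $c$. The class of $c'$
contributes $Q^L_{T_{c'}}(u)$ with the coefficient
\[
|N_G(T_{c'})^F|/|N_L(T_{c'})^F|=|Z_W(c')|/|Z_{W_L}(c')|.
\]
Therefore $R(tu)=(\Ind_L^GQ^L_{u,\s}(q))(c)$, while
$R(u)=Q^G_{u,\s}(c;q)$.

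As $R$ is an integer-valued virtual character and $t$ commutes with $u$,
we have $R(tu)\equiv R(u)\pmod\ell$ [Sh, Lemma 2.11]. Let $P(x)\in\BZ[x]$
be a fixed non-zero integer times
$Q^G_{u,\s}(c;x)-(\Ind_L^GQ^L_{u,\s}(x))(c)$. Then $\ell$ divides $P(q)$,
so $\pi(P(\z))=0$, and $\ell$ divides the norm of $P(\z)$. Since $\ell$
can be arbitrarily large, $P(\z)=0$.
\end{proof}

We now prepare for the converse. The next lemma goes back to Borho and
MacPherson [BoM]. We include a proof valid for all $p$.

\begin{stmt}{Lemma 2.5}
Let $i\in I$. The module $E_i$ does not occur in the symmetric power
$S^m(V)$ for $m<d_i$. Its multiplicity in $S^{d_i}(V)$ is $1$ if $\CE_i$
is trivial, and $0$ otherwise.
\end{stmt}

\begin{proof}
Let $\rho:\widetilde{\mathcal U}\to\mathcal U$ be the Springer map onto
the unipotent variety. The $E_i$-isotypic part of $R\rho_*\Ql$ is
$E_i\otimes\IC(\bar C_i,\CE_i)[-2d_i]$. Now $\widetilde{\mathcal U}$ is a
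bundle of affine spaces over the flag variety $\CB_1$, with section
$\rho\iv(1)$. So restriction to the stalk at $1$ is an isomorphism of
$W$-modules $H^*(\widetilde{\mathcal U})\to H^*(\CB_1)$. Hence the
multiplicity of $E_i$ in $H^{2m}(\CB_1)$ is
$\dim\mathbb H^{2m-2d_i}(\bar C_i,\IC(\bar C_i,\CE_i))$. This is $0$ for
$m<d_i$, and $\dim H^0(C_i,\CE_i)$ for $m=d_i$. The lemma follows from
the graded isomorphism $S(V)\simeq S(V)^W\otimes H^*(\CB_1)$.
\end{proof}

For $c\in GL(V)$, put $h_m(c)=\Tr(c,S^m(V))$. The following formula is
a consequence of the orthogonality relations; compare
[DLM, Corollary 5.2].

\begin{stmt}{Proposition 2.6}
Let $\s(u)=u$ and $d=\dim\CB_u$. Put
\[
\Psi_m(x)=|W|\iv\sum_{c\in W\s}Q^G_{u,\s}(c;x)\det(x-c)\,h_m(c).
\]
Then $\Psi_m=0$ for $m<d$, and for some integer $N$ we have
\begin{equation*}\tag{2.6.1}
\Psi_d(x)\cdot|W_{G,u}|\iv\sum_{b\in W_{G,u}\s}\det(x-b)\iv=\pm x^N .
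\end{equation*}
\end{stmt}

\begin{proof}
Put $f_m=|W|\iv\sum_c\det(q-c)h_m(c)Q^G_{T_c}$, so that
$f_m(u)=\Psi_m(q)$. By (2.2.1) we have $(f_m,Q^G_{T_c})=h_m(c)$. Hence
(2.2.2) and (2.2.3) give
\begin{equation*}\tag{2.6.2}
(f_m,X_i)=\begin{cases}q^{-d_i}\langle h_m,\chi_i\rangle&(i\in I),\\
0&(i\in J-I).\end{cases}
\end{equation*}
By Lemma 2.5 this is zero whenever $d_i>m$. The $X_i$ with $d_i>m$ span
the invariant functions supported on the closed set
$\{u'\mid\dim\CB_{u'}>m\}$. So $f_m$ vanishes on that set. As there are
infinitely many choices of $q$, this proves the first assertion.

Let $C$ be the class of $u$, and $i_0=(C,\Ql)$. We have just seen that
$f_d$ vanishes on $\bar C-C$. Thus $(f_d,Y_i)=(f_d,X_i)$ if $C_i=C$. By
(2.6.2) and Lemma 2.5, this is $\pm q^{-d}$ for $i=i_0$, and $0$ for the
other $i$ with $C_i=C$. The function $Y_{i_0}$ is a constant $\pm1$ on
$C^F$.

We compare $f_d$ with the function $f$ which is $|Z_G^0(u')^F|$ at
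$u'\in C^F$ and zero elsewhere. The $G^F$-classes in $C^F$ have
representatives $u_z$ indexed by the $F$-conjugacy classes of elements
$z$ of $A=Z_G(u)/Z_G^0(u)$. The index of $Z_G^0(u_z)^F$ in $Z_G(u_z)^F$
is the order of the $F$-centralizer of $z$. Hence
\[
(f,Y_i)=|A|\iv\sum_{z\in A}Y_i(u_z)\qquad(C_i=C).
\]
By the orthogonality of twisted characters of $A$, this is $\pm1$ for
$i=i_0$ and $0$ otherwise. Therefore $f_d=\pm q^{-d}f$ on $C^F$, and
\[
\Psi_d(q)=\pm q^{-d}|Z_G^0(u)^F| .
\]

Let $H$ be the reductive quotient of $Z_G^0(u)$, and $s$ its rank. By
Steinberg's theorem [C, 3.4.1], $H$ has $q^{\dim H-s}$ maximal tori which
are $F$-stable. Counting them by $H^F$-classes, we get
\[
q^{\dim H-s}=|H^F|\,|W_{G,u}|\iv\sum_{b\in W_{G,u}\s}\det(q-b)\iv .
\]
Since $|Z_G^0(u)^F|=q^{\dim Z_G(u)-\dim H}|H^F|$, (2.6.1) holds at $x=q$
with $N=\dim Z_G(u)-s-d$. One sign occurs for infinitely many $q$, and
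the identity follows.
\end{proof}

\para{2.7}
For $c\in GL(V)$ and $r\ge0$, let $D_r(c)$ be the coefficient of
$(x-\z)^r$ in the Taylor expansion of $\det(x-c)$ at $\z$. Define linear
forms on the class functions on $W\s$ by
\[
\Theta_{r,m}(\vf)=\langle\vf,D_rh_m\rangle .
\]
Let $(M,u,\s)$ be a triple as in 1.3, and $S$ a maximal torus of
$Z_M^0(u)$. Then $Z_M^0\subset S$. We say that the triple is
\emph{$\z$-distinguished} if $V_S(b,\z)=V_{Z_M^0}(\s,\z)$ for every
$b\in W_{M,u}\s$.

\begin{stmt}{Lemma 2.8}
Let $(M,u,\s)$ be a triple as in 1.3. Put $\vL=V_{Z_M^0}(\s,\z)$,
$d=\dim\CB_u^M$ and $\vf=\Ind_M^GQ^M_{u,\s}(\z)$.
\begin{enumerate}
\item If $r\le\dim\vL$ and $m<d$, then $\Theta_{r,m}(\vf)=0$.
\item Suppose that the triple is $\z$-distinguished, and let
$r=\dim\vL$. Then $\Theta_{r,d}(\vf)\ne0$. Moreover the minimal spaces
among the $V(c,\z)$ with $\vf(c)\ne0$ are exactly the $W$-conjugates of
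$\vL$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $\Psi_m$ be the polynomial of Proposition 2.6 for the group $M$.
Every $c\in W_M\s$ acts on $\vL$ as $\z$, so $(x-\z)^r$ divides
$\det(x-c)$ if $r\le\dim\vL$. By the adjunction in 1.1,
$\Theta_{r,m}(\vf)$ is then the value at $\z$ of the polynomial
$(x-\z)^{-r}\Psi_m(x)$. This proves (i).

In case (ii), $\z$ is a root of multiplicity exactly $r$ of $\det(x-b)$
for each $b\in W_{M,u}\s$. Write (2.6.1) for $M$ as
\[
\frac{\Psi_d(x)}{(x-\z)^r}\cdot
|W_{M,u}|\iv\sum_{b\in W_{M,u}\s}\frac{(x-\z)^r}{\det(x-b)}=\pm x^N .
\]
Neither factor has a pole at $\z$, so the first does not vanish there.
Thus $\Theta_{r,d}(\vf)\ne0$.

If $\vf(c)\ne0$, then $c$ is conjugate to an element of $W_M\s$, so
$V(c,\z)$ contains a conjugate of $\vL$. Since $\Theta_{r,d}(\vf)\ne0$,
there is $c$ with $\vf(c)D_r(c)\ne0$. For this $c$ we have
$\dim V(c,\z)\le r$, so $V(c,\z)$ is a conjugate of $\vL$. As $\vf$ is a
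class function, the last assertion follows.
\end{proof}

We also need three facts on Levi subgroups.

\begin{stmt}{Lemma 2.9}
Let $(L,u,\s)$ be a triple as in 1.3, and $C$ the class of $u$ in $G$.
\begin{enumerate}
\item If $L\ne G$, then $\dim\CB_u^L<\dim\CB_u$.
\item Let $D$ be a unipotent class of $L$ with $u\in\bar D$ and
$D\subset C$. Then $u\in D$.
\item $\Ind_L^GQ^L_{u,\s}(\z)$ lies in the sum of the $\CF^G_{C'}$ with
$u\in\bar C'$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $LU$ be a parabolic subgroup with unipotent radical $U$.

(i) Choose a Borel subgroup $B_L$ of $L$ containing $u$. The root
subgroup of a root of $U$ of maximal height is central in the unipotent
radical of $B_LU$, so it commutes with $u$. Hence
$\dim Z_G(u)>\dim Z_L(u)$. Now apply the formula
$\dim Z_G(u)=\dim T+2\dim\CB_u$ [Spa, II.10.15] to $G$ and to $L$.

(ii) Put $H=Z_G(u)$, with its reduced structure, and $Z=Z_L^0$. The
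homeomorphism $G/H\to C$ identifies $(G/H)^Z$ with $C\cap L$. The tangent
space of $(G/H)^Z$ at the base point lies in
$(\operatorname{Lie}G/\operatorname{Lie}H)^Z$. Since $Z$ is a torus, the
latter has dimension $\dim L-\dim Z_L(u)$, the dimension of the $L$-orbit
of that point. Hence the $L$-class of $u$ is open in $C\cap L$. It
therefore meets $D$.

(iii) By (2.2.6), $Q^L_{u,\s}(\z)$ is a combination of characters
$\chi_j$ on $W_L\s$ with $u\in\bar C_j$. If $\chi_i$ occurs in
$\Ind_L^G\chi_j$, then $E_j$ occurs in the restriction of $E_i$ to $W_L$.
By Lusztig's restriction theorem [L1, 8.3], this implies
$C_jU\cap C_i\ne\emptyset$. Contracting $U$ by a cocharacter of $Z_L^0$,
we get $C_j\subset\bar C_i$. Thus $u\in\bar C_i$, and (2.3.1) applies.
\end{proof}

\para{2.10}
We prove Theorem 1.4. Clearly (i) implies (ii). Assume (iii). Replacing
$\s$ by an element of $\ad(Z_L^0(u))\s$ changes none of the three
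conditions, so we may assume that $\s'=\s$ in (1.3.1). The Levi subgroup
$K=Z_G(v)=Z_L(v)$ is $\s$-stable and contains $u$, and $v\in V_{Z_K^0}$.
Proposition 2.4, applied to $K\subset G$ and to $K\subset L$, gives
\[
Q^G_{u,\s}(\z)=\Ind_L^G\Ind_K^LQ^K_{u,\s}(\z)=\Ind_L^GQ^L_{u,\s}(\z).
\]
Hence (iii) implies (i).

Now assume (ii), and put $\vf=\Ind_L^GQ^L_{u,\s}(\z)$. By (2.3.2) we have
$\vf\in\CF_C^G$, where $C$ is the class of $u$. Let $S$ be a maximal
torus of $Z_L^0(u)$, and take $S\subset T\subset L$. Choose
$b\in W_{L,u}\s$ such that $\vL=V_S(b,\z)$ has the largest possible
dimension $r$. We may assume that $\s$ stabilizes $S$ and induces $b$.
Put
\[
M=Z_G(\vL),\qquad K=Z_L(\vL)=M\cap L .
\]
These are $\s$-stable Levi subgroups containing $u$, and $K$ is a Levi
subgroup of $M$. For $v\in\vL$ in general position we have $Z_G(v)=M$ and
$Z_L(v)=K$. To prove (iii) it is therefore enough to show that
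\begin{equation*}\tag{2.10.1}
K=M .
\end{equation*}

The torus $S$ is maximal in $Z_K^0(u)$, and $W_{K,u}\s\subset W_{L,u}\s$.
Every element of $W_{K,u}\s$ acts as $\z$ on $\vL\subset V_{Z_K^0}$. By
the maximality of $r$, the triple $(K,u,\s)$ is $\z$-distinguished, with
$V_{Z_K^0}(\s,\z)=\vL$. Put $d=\dim\CB_u^K$. Proposition 2.4 for
$K\subset L$ and Lemma 2.8 (ii) give
\begin{equation*}\tag{2.10.2}
\vf=\Ind_K^GQ^K_{u,\s}(\z),\qquad\Theta_{r,d}(\vf)\ne0 .
\end{equation*}

We compute $\vf$ in a second way. By Lemma 2.9 (iii) for $K\subset M$,
\[
\Ind_K^MQ^K_{u,\s}(\z)=\sum_D\psi_D,\qquad\psi_D\in\CF^M_D,
\]
where $D$ runs over the $\s$-stable unipotent classes of $M$ with
$u\in\bar D$. By (2.3.2), $\psi_D$ is a combination of functions
$Q^M_{u',\tau}(\z)$ with $u'\in D$ and $\tau\in\ad(M)\s$. Every such
$\tau$ satisfies $\tau v=\z v$, since $v\in V_{Z_M^0}$. So
Proposition 2.4 gives $\Ind_M^GQ^M_{u',\tau}(\z)=Q^G_{u',\tau}(\z)$.
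Hence $\Ind_M^G\psi_D\in\CF^G_{C(D)}$, where $C(D)$ is the class of $G$
containing $D$.

By Lemma 2.9 (ii) for $M\subset G$, we have $C(D)=C$ only if $D$ is the
class $D_0$ of $u$ in $M$. Since $\vf=\sum_D\Ind_M^G\psi_D$ lies in
$\CF^G_C$, and the sum of the spaces $\CF^G_{C'}$ is direct, it follows
that
\[
\vf=\Ind_M^G\psi_{D_0}.
\]
Thus $\vf$ is a combination of functions $\Ind_M^GQ^M_{u,\tau}(\z)$ with
$\vL\subset V_{Z_M^0}(\tau,\z)$. By Lemma 2.8 (i),
$\Theta_{r,m}(\vf)=0$ for all $m<\dim\CB_u^M$. Comparing with (2.10.2),
we get $\dim\CB_u^K\ge\dim\CB_u^M$. Now Lemma 2.9 (i) for $K\subset M$
gives (2.10.1). Theorem 1.4 is proved.

\para{2.11}
We prove Theorem 1.6. The element $(\gamma^j,w)$ stabilizes the summand
$y\otimes H^{2n}(\CB_u^L)$ of the induced module, where $y\in W$, if and
only if $y\iv wy=w'a^j$ with $w'\in W_L$. It then acts on this summand as
$\z^{jn}w'g^j$. So its traces on the modules
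$\gind_{W_L}^WH^*(\CB_u^L)^{(\z)}$, $H^*(\CB_u)^{(\z,g)}$ and
$H^*(\CB_u)^{(\z)}$ are the values at $w$ of
\[
\Ind_L^GQ^L_{u,\s^j}(\z^j),\qquad Q^G_{u,\s^j}(\z^j),\qquad
Q^G_{u,1}(\z^j),
\]
respectively. If the first module is isomorphic to either of the others,
the case $j=1$ gives condition (ii) of Theorem 1.4, so $(L,u,\s)$ is
$\z$-regular. Conversely, if $(L,u,\s)$ is $\z$-regular, then
$(L,u,\s^j)$ is $\z^j$-regular for every $j$, with the same vector $v$.
By Theorem 1.4 the first two modules have the same character. This
proves (i).

For (ii) it remains to compare the last two modules. If they are
isomorphic, then $Q^G_{u,\s}(\z)=Q^G_{u,1}(\z)$. By (2.2.6) and 2.3, we
get $y_i(u,\s)=y_i(u,1)$ for all $i\in I_C$. By (2.2.5), the trace of $g$
on the top cohomology of $\CB_u$ equals its dimension. As $\CB_u$ is
equidimensional, this space is the permutation module on the irreducible
components, so $g$ stabilizes all of them. Conversely, if $g$ does so,
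then $Q^G_{u,\s^j}=Q^G_{u,1}$ for all $j$ by (2.2.5) and (2.2.6), and the
two modules are isomorphic. This proves (ii).

\para{2.12}
We prove Theorem 1.8. Put $\s=\ad g_e$. Since $g_e\in Z_G^0(u)$,
Proposition 2.4 gives
\[
Q^G_{u,1}(\z)=Q^G_{u,\s}(\z)=\Ind_{L_e}^GQ^{L_e}_{u,\s}(\z).
\]
As in 2.10, the maximality of $\dim\vL_e$ shows that $(L_e,u,\s)$ is
$\z$-distinguished, with $V_{Z_{L_e}^0}(\s,\z)=\vL_e$. So (i) follows
from Lemma 2.8 (ii).

The triple $(L_e,u,\s)$ is $\z$-regular, and $g_e$ stabilizes the
components of $\CB_u$. Hence (1.5.1) holds by Theorem 1.6. The element
$g_e^{\,e}$ acts trivially on $\vL_e$, so it centralizes $S_{\vL_e}$. The
centralizer of this torus in $Z_G^0(u)$ is connected, and therefore
$g_e^{\,e}\in Z_{L_e}^0(u)$. Thus $g_e^{\,e}$ acts trivially on
$H^*(\CB_u^{L_e})$. Also $a^e$ lies in $W_{L_e}$ and preserves the
positive roots of $L_e$, so $a^e=1$. Finally, $a$ acts on $\vL_e$ as
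$\z$, while $W_{L_e}$ acts trivially. This proves (ii).

Suppose that (1.5.1) holds for $(L,g)$. Then 2.10 applies to
$(L,u,\ad g)$, with $\vf=Q^G_{u,1}(\z)$. Let $\vL$ and $K$ be as there.
By (2.10.2), Lemma 2.8 (ii) and (i), the spaces $\vL$ and $\vL_e$ are
conjugate. By (2.10.1), $K=Z_G(\vL)$. So $K$ is a conjugate of $L_e$
contained in $L$. If $r(u,e)=0$, then $L_e=G$. If $r(u,e)>0$ and $e\ge2$,
then $g_e$ acts non-trivially on the center of $L_e$, so $L_e\ne G$. This
proves (iii).

\section{Applications}
\para{3.1}
In this section $k=\BC$ or $p$ is good. Put
\[
H_{e,j}=\bigoplus_{n\equiv j\bmod e}H^{2n}(\CB_u).
\]
Suppose that $r(u,e)>0$, and let $L=L_e$ and $a$ be as in Theorem 1.8.
Then $H^{2n}(\CB_u^L)$ is a module for
$\widetilde W_L=\langle a\rangle\ltimes W_L$, with $a$ acting as $g_e$.
Let $\psi$ be the linear character of $\widetilde W_L$ which is trivial
on $W_L$ and has $\psi(a)=\z$. The following extends
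[Sh, Proposition 3.3].

\begin{stmt}{Proposition 3.2}
Let $u$ be a unipotent element and $e$ a divisor of a degree of
$W_{G,u}$. Then, as $W$-modules,
\[
H_{e,j}\simeq\Ind_{\widetilde W_L}^W
\Bigl(\bigoplus_{n\ge0}\psi^{n-j}\otimes H^{2n}(\CB_u^L)\Bigr).
\]
In particular $\dim H_{e,j}$ does not depend on $j$.
\end{stmt}

\begin{proof}
By Theorem 1.8 (ii), $H_{e,j}$ is the largest quotient of
$\gind_{W_L}^WH^*(\CB_u^L)^{(\z)}$ on which $\gamma$ acts as $\z^j$. It
is obtained by imposing the relations
$wa\otimes y=\z^{n-j}w\otimes g_ey$ for $y\in H^{2n}(\CB_u^L)$. This
gives the right side.
\end{proof}

\noindent\textbf{Remarks 3.3.}
(i) Let $G$ be of type $E_8$ and $u$ a root element for a root $\alpha$.
Then $W_{G,u}$ is of type $E_7$. So the integers $e\ge2$ allowed by
Theorem 1.8 are $2,3,\dots,10,12,14,18$. For $e=14$, take $b$ to be the
product of the longest element of $W_{G,u}$ and a Coxeter element of a
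subsystem $A_6$. The only roots orthogonal to this subsystem are
$\pm\alpha$, so $L_{14}$ is of type $A_1$. Hence
$H_{14,j}\simeq\Ind_{\langle a\rangle\times\langle s_\alpha\rangle}^W
\psi^{-j}$.

(ii) The equality of the dimensions $\dim H_{e,j}$ alone does not imply
$r(u,e)>0$. For a long root element in $G_2$, the Poincar\'e polynomial
of $\CB_u$ is $(1+x)(1+x+x^2)$. So $\dim H_{3,j}=2$ for all $j$, although
the only degree of $W_{G,u}$ is $2$.

\medskip
For regular unipotent elements of $L$, we obtain the following extension
of [Sh, Proposition 3.7], together with its converse.

\begin{stmt}{Corollary 3.4}
Let $(L,u,\s)$ be a triple as in 1.3, with $u$ regular in $L$. The
formula
\[
Q^G_{u,\s}(c;\z)=|W_L|\iv\sharp\{y\in W\mid y\iv cy\in W_L\s\}
\]
holds for all $c\in W\s$ if and only if $L=Z_G(v)$ for some
$v\in V_{Z_L^0}(\s,\z)$. In that case
\[
Q^G_{u,\s}(c;\z)=\sharp\{v'\in Wv\mid cv'=\z v'\}.
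\]
\end{stmt}

\begin{proof}
Here $Q^L_{u,\s}=1$, and $Z_L^0$ is the unique maximal torus of
$Z_L^0(u)$. So the first assertion is Theorem 1.4. For the second, note
that the stabilizer of $v$ in $W$ is $W_L$, whence
$W_L\s=\{c\in W\s\mid cv=\z v\}$.
\end{proof}

\para{3.5}
Let $G$ be $Sp_{2n}$ or $SO_{2n+1}$, in characteristic different from
$2$. Its Weyl group is the group $W_n$ of signed permutations. Let $u$
have Jordan type $\mu=(1^{m_1}2^{m_2}\cdots)$. The centralizer of $u$ in
the full isometry group has a reductive part with one factor $O_{m_i}$ or
$Sp_{m_i}$ for each $i$. Let $A_\mu$ be its component group. For a part
$i$ of $\mu$, let $z_i\in A_\mu$ be the class of a reflection if the
$i$-th factor is orthogonal, and put $z_i=1$ otherwise. For $z\in A_\mu$,
write $Q_{\mu,z}=Q^G_{u,\ad z}$.

Put $f=e$ if $e$ is odd and $f=e/2$ if $e$ is even. For a signed
permutation $w$ with $l(w)$ cycles, put $\theta(w)=(2f)^{l(w)}$ if the
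sign of each cycle equals $\z^s$, where $s$ is the length of that cycle.
Put $\theta(w)=0$ otherwise. The next result is an analogue of the
factorization in [LLT].

\begin{stmt}{Proposition 3.6}
Suppose that $\mu$ is obtained from $\nu$ by adding $2f$ parts equal to
$i$. Then for $z\in A_\nu$,
\[
Q_{\mu,\,zz_i^{e-1}}(\z)=
\Ind_{W_{if}\times W_{n-if}}^{W_n}\bigl(\theta\otimes Q_{\nu,z}(\z)\bigr).
\]
\end{stmt}

\begin{proof}
Write the natural module as an orthogonal sum of $k^i\otimes k^{2f}$ and
a subspace $N$. We may take $u=(u_1\otimes1,u')$, where $u_1$ is a single
Jordan block and $u'$ has type $\nu$. Let $S$ be the diagonal maximal
torus of the isometry group of $k^{2f}$, and
$v=(1,\z,\dots,\z^{f-1})\in V_S$. The coordinates of $v$ are non-zero and
distinct up to sign. So $L=Z_G(v)$ is $GL_i^f\times G'$, where $G'$ is
the connected isometry group of $N$, and $u$ is regular in each factor
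$GL_i$.

There is a signed $f$-cycle $b$ with $bv=\z v$, and its sign is
$\z^f=(-1)^{e-1}$. Let $g_1$ be an isometry of $k^{2f}$ representing $b$.
If $k^{2f}$ is orthogonal, $\det g_1$ is the sign of $b$. Hence
$g=(1\otimes g_1,z)$ represents $zz_i^{e-1}$. The triple $(L,u,\ad g)$ is
$\z$-regular. By Theorem 1.4 and the transitivity of induction, the
formula holds with $\theta(w)$ replaced by
\[
\sharp\{v'\in W_{if}\tilde v\mid wv'=\z v'\},
\]
where $\tilde v\in\BC^{if}$ has each coordinate of $v$ repeated $i$
times.

On a cycle of $w$ of length $s$, the equation $wv'=\z v'$ has a non-zero
solution exactly when the sign of the cycle is $\z^s$. The solution is
then determined by one coordinate, which we may choose among the $2f$
numbers $\pm\z^j$. Up to sign, each coordinate of $v$ occurs $s/f$ times
on the cycle. So every such choice, made for all cycles, gives a vector
in $W_{if}\tilde v$. The number above is therefore $\theta(w)$.
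\end{proof}

If $m_i>2f$, every element of $A_\mu$ has the form $zz_i^{e-1}$. So the
proposition reduces all values at $\z$ to partitions whose multiplicities
are at most $2f$.

Finally let $G=GL_n$, and write $Q_\mu$ for $Q^G_{u,1}$ if $u$ has type
$\mu$. The ``if'' part of the following statement is a consequence of the
factorization in [LLT]. The ``only if'' part says that there are no other
factorizations of this kind.

\begin{stmt}{Proposition 3.7}
Let $\mu,\nu$ be partitions of $m$ and $n-m$. The function
$\Ind_{\FS_m\times\FS_{n-m}}^{\FS_n}(Q_\mu(\z)\otimes Q_\nu(\z))$ is a
scalar multiple of $Q_{\mu\cup\nu}(\z)$ if and only if, in at least one
of $\mu$ and $\nu$, all multiplicities are divisible by $e$. The two
functions are then equal.
\end{stmt}

\begin{proof}
Apply Theorem 1.4 with $L=GL_m\times GL_{n-m}$ and $\s=1$. The space
$V_S$ has one coordinate for each part of $\mu$ and each part of $\nu$.
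The group $W_{L,u}$ permutes equal parts within each partition. We have
$Z_G(v)\subset L$ exactly when no coordinate of $v$ belonging to $\mu$
equals one belonging to $\nu$.

A $\z$-eigenvector of a permutation vanishes on every cycle whose length
is not divisible by $e$. If both partitions have a multiplicity not
divisible by $e$, both groups of coordinates therefore contain $0$, and
the triple is not $\z$-regular. If all multiplicities of $\mu$, say, are
divisible by $e$, take a product of $e$-cycles on the parts of $\mu$. It
has a $\z$-eigenvector whose coordinates are all non-zero on $\mu$ and
zero on $\nu$. So the triple is $\z$-regular.
\end{proof}

In this last example $a=1$. It shows that, for $e\ge2$, one cannot
require the vector $v$ in (1.3.1) to lie in $V_{Z_L^0}$.

\end{document}
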